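\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Powers of binary forms and Taylor expansion]{Powers of binary forms and \\ Taylor expansion of a Koszul complex}
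\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $a,b\geq 2$, let $X$ be the variety of $a$-th powers of binary forms of degree~$b$. Raicu, Sam, Weyman and Yang proved that the maximal minors of a matrix of linear forms generate the ideal of $X$, and that this ideal has a linear resolution of length $ab-1$. We give a short, self-contained proof of their theorem. In place of derived Hermite reciprocity we use one explicit map of complexes, which extracts a Taylor coefficient from a Koszul complex along the graph of $G\mapsto G^a$. This yields the determinantal equations and the maximal rank of the Foulkes--Howe map in the same step.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Recognizing a perfect power from its coefficients is a classical problem in the invariant theory of binary forms. Fix $a,b\geq 2$, put $d=ab$, and let $\PP^b$ and $\PP^d$ be the projective spaces of complex binary forms of degrees $b$ and $d$. We are concerned with the coincident root locus
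\[
X=X_{(a^b)}=\{[G^a] : [G]\in\PP^b\}\subset\PP^d .
\]
Hilbert \cite{Hil} gave covariants whose common zero set is $X$. Abdesselam and Chipalkatti proved that these define $X$ as a scheme \cite{AC14}, and studied the homogeneous ideal $I(X)$ for $b=2$ in \cite{AC07}. The general case was settled by Raicu, Sam, Weyman and Yang \cite[Theorem~1.1]{RSWY}, confirming \cite[Conjecture~5.1]{AC14}. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
The ideal $I(X)$ is generated in degree $b+1$, by the maximal minors of the matrix of linear forms $\Omega$ in \eqref{eq:Omega}. It has a linear minimal free resolution, and its projective dimension is $d-1$.
\end{theorem}

To describe the matrix, we dehomogenize and write
\[
G=\sum_{j=0}^b g_jx^j,\qquad F=\sum_{i=0}^d f_ix^i,\qquad R=\CC[g_0,\dots,g_b],\qquad S=\CC[f_0,\dots,f_d].
\]
Set $n=d+b-1$. Since $d=ab$, the polynomial $GF'-aFG'$ has degree less than $n$, and we define bilinear forms $\omega_1,\dots,\omega_n$ and an $n\times(b+1)$ matrix $\Omega$ by
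\begin{equation}\label{eq:Omega}
GF'-aFG'=\sum_{\mu=1}^{n}\omega_\mu(G,F)\,x^{\mu-1},\qquad \omega_\mu=\sum_{j=0}^b\Omega_{\mu j}\,g_j .
\end{equation}
Explicitly, $\Omega_{\mu j}=(\mu-(a+1)j)f_{\mu-j}$, with $f_i=0$ unless $0\leq i\leq d$. Up to a scalar, $GF'-aFG'$ is the Jacobian of the two binary forms, so $\Omega$ is the matrix used in \cite{AC14,RSWY}. The identity $GF'-aFG'=G^{a+1}\cdot(F/G^a)'$ gives the criterion of \cite[Proposition~3.1]{AC14}: for $G\neq 0$,
\begin{equation}\label{eq:criterion}
\omega_1(G,F)=\cdots=\omega_n(G,F)=0\quad\Longleftrightarrow\quad F\in\CC\cdot G^a .
\end{equation}

We write $J\subset S$ for the ideal generated by the $(b+1)\times(b+1)$ minors of $\Omega$. The degree $r$ part of $I(X)$ is the kernel of the \emph{Foulkes--Howe map}
\[
\alpha_r\colon S_r\lra R_{ar},\qquad P(F)\longmapsto P(G^a),
\]
and Theorem~\ref{thm:main} is a quick consequence of the following statement.

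\begin{theorem}\label{thm:FH}
For every $r\geq b$, the map $\alpha_r$ is surjective and its kernel is $J_r$. In particular, $\alpha_b$ is an isomorphism.
\end{theorem}

In \cite{RSWY}, both $\alpha_r$ and the minors are read off from the hypercohomology of a complex $\mc{S}^\bullet_r$ on $\PP^b$. The required vanishing is proved there by combining a duality theorem for divided powers of complexes, Beilinson's equivalence, and two further comparisons between symmetric and exterior powers of complexes. The first two of these produce the isomorphism called derived Hermite reciprocity. A second route to the surjectivity of $\alpha_r$ comes from Yang's recent proof of the Eisenbud--Huneke--Ulrich conjecture in characteristic zero \cite{Y2,Y3}. Indeed, \cite[Theorem~1.2]{Y3} applies to the ideal generated by the coefficients of $G^a$ (see \cite[Example~1.4]{Y1}). That theorem is far more general, but its statement concerns powers of ideals and does not identify the kernel of $\alpha_r$ with the span of the minors. We use none of these results.

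Our approach keeps the complex $\mc{S}^\bullet_r$ of \cite{RSWY}, and compares it directly with a twist $\mc{K}^\bullet_r$ of the Koszul complex of $\omega_1,\dots,\omega_n$ on $\PP^b\times\PP^d$. For $\mc{K}^\bullet_r$, the vanishing that we need is immediate from the K\"unneth formula. The comparison map expands a function $h(G,F)$ around $F=G^a$ and retains one homogeneous term. In local coordinates, its effect on the cohomology sheaves in degree $-i$ is multiplication by the coefficient of $t^{r-i}$ in $(1+t)^{-i}$. The proof comes down to the fact that this coefficient is non-zero for $1\leq i\leq r$.

The reduction to hypercohomology, including the link with minors in Proposition~\ref{prop:minors}, is due to \cite{RSWY}, and a local splitting like \eqref{eq:bases} also appears there. Koszul complexes on a product are a standard tool of elimination theory \cite{Wey}. The idea of retaining a single Taylor term is borrowed from the known splitting of jet bundles of line bundles on projective space (see \cite{DRS,Re}). Our contribution is the comparison in Section~\ref{sec:comparison}.

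\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and standard facts}\label{subsec:conventions}

We let $Y=\PP^b\times\PP^d$, and regard a local section of $\mc{O}_Y(p,q)$ as a function $h(G,F)$ that is homogeneous of degree $p$ in $G$ and of degree $q$ in $F$. We write $Z\subset Y$ for the graph of $[G]\mapsto[G^a]$. The first projection identifies $Z$ with $\PP^b$, so a sheaf on $\PP^b$ can be viewed as a sheaf on $Y$ supported on $Z$. This does not change its cohomology. Recall that $H^q(\PP^m,\mc{O}(k))$ vanishes unless $q=0$ and $k\geq 0$, or $q=m$ and $k\leq -m-1$ \cite[Theorem~III.5.1]{Har}.

For a bounded complex $\mc{C}^\bullet$ of sheaves of vector spaces, $\mc{H}^j(\mc{C}^\bullet)$ denotes its cohomology sheaves and $\HH^j(\mc{C}^\bullet)$ its hypercohomology. Quasi-isomorphisms induce isomorphisms on hypercohomology, and there is a functorial spectral sequence \cite[Section~5.7]{Wei}
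\begin{equation}\label{eq:ss}
E_1^{-i,q}=H^q(\mc{C}^{-i})\ \Longrightarrow\ \HH^{q-i}(\mc{C}^\bullet).
\end{equation}
When $\mc{C}^\bullet$ lives in degrees $\leq 0$, we write $\ol{\mc{C}}{}^\bullet$ for the subcomplex obtained by replacing $\mc{C}^0$ with the image of $\mc{C}^{-1}$. It has $\mc{H}^0(\ol{\mc{C}}{}^\bullet)=0$, its other cohomology sheaves are those of $\mc{C}^\bullet$, and it fits in an exact sequence
\begin{equation}\label{eq:bar}
0\lra\ol{\mc{C}}{}^\bullet\lra\mc{C}^\bullet\lra\mc{H}^0(\mc{C}^\bullet)\lra 0.
\end{equation}

Let $\mf{m}=(f_0,\dots,f_d)$. For a non-zero finitely generated graded $S$-module $M$, we will use the descriptions of regularity and projective dimension by local cohomology \cite[Chapter~4 and Appendices~1, 2]{Eis}:
\begin{equation}\label{eq:reg-pdim}
\begin{aligned}
\reg M&=\max\{j-i:\Tor_i^S(M,\CC)_j\neq 0\}=\max\{i+k: H^i_{\mf{m}}(M)_k\neq 0\},\\
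\pdim M&=d+1-\min\{i: H^i_{\mf{m}}(M)\neq 0\}.
\end{aligned}
\end{equation}

\subsection{A complex that detects the minors}\label{subsec:minors}

Let $V$ be a vector space with basis $e_1,\dots,e_n$. For $r\geq 0$, the complex $\mc{S}^\bullet_r$ on $\PP^b$ has terms
\[
\mc{S}_r^{-i}=\bw^iV\oo S_{r-i}\oo\mc{O}_{\PP^b}(-i),\qquad i\geq 0,
\]
where $S_k=0$ for $k<0$. Its differential is the Koszul differential sending $e_\mu$ to $\omega_\mu$:
\begin{equation}\label{eq:delta}
\delta(e_{\mu_1}\wedge\cdots\wedge e_{\mu_i}\oo h)=\sum_{k=1}^i(-1)^{k-1}e_{\mu_1}\wedge\cdots\wedge\widehat{e_{\mu_k}}\wedge\cdots\wedge e_{\mu_i}\oo\omega_{\mu_k}h .
\end{equation}

\begin{proposition}\label{prop:minors}
The natural map $S_r=H^0(\mc{S}_r^0)\to\HH^0(\mc{S}_r^\bullet)$ is surjective, with kernel~$J_r$.
\end{proposition}

\begin{proof}
Apart from $E_1^{0,0}=S_r$, the only terms of \eqref{eq:ss} that can be non-zero are the $E_1^{-i,b}$ with $i\geq b+1$, and these have negative total degree. Hence $\HH^0(\mc{S}_r^\bullet)$ is the cokernel of the map
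\[
\partial\colon H^b(\mc{S}_r^{-b-1})\lra S_r
\]
given by the differential on page $b+1$.

To find the image of $\partial$, let $W$ have basis $\epsilon_0,\dots,\epsilon_b$, and let $\mc{L}^\bullet$ be the Koszul complex of $g_0,\dots,g_b$ tensored with $S_r$. Thus $\mc{L}^{-i}=\bw^iW\oo S_r\oo\mc{O}_{\PP^b}(-i)$ and $\epsilon_j\mapsto g_j$. This complex is exact, so its own map $\partial$ is the identity of $S_r$ tensored with an isomorphism $\bw^{b+1}W\oo H^b(\mc{O}_{\PP^b}(-b-1))\cong\CC$. By \eqref{eq:Omega}, the substitution $e_\mu\mapsto\sum_j\Omega_{\mu j}\epsilon_j$ extends multiplicatively to a map of complexes $\mc{S}_r^\bullet\to\mc{L}^\bullet$. It is the identity in degree $0$, and in degree $-b-1$ it is
\[
e_{\mu_0}\wedge\cdots\wedge e_{\mu_b}\oo P\longmapsto\epsilon_0\wedge\cdots\wedge\epsilon_b\oo\det(\Omega_{\mu_kj})_{0\leq k,j\leq b}\cdot P,\qquad P\in S_{r-b-1}.
\]
By functoriality of \eqref{eq:ss}, the image of $\partial$ for $\mc{S}_r^\bullet$ is $J_r$.
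\end{proof}

\section{A comparison theorem}\label{sec:comparison}

Throughout this section we fix $r\geq b$.

\subsection{The Taylor map}\label{subsec:taylor}

Consider the Koszul complex $\mc{K}_r^\bullet$ on $Y$ with terms
\[
\mc{K}_r^{-i}=\bw^iV\oo\mc{O}_Y(ar-i,-i),\qquad 0\leq i\leq n,
\]
and with differential given again by \eqref{eq:delta}. For a section $h$ of $\mc{O}_Y(p,q)$ defined near a point of $Z$, we take the Taylor expansion
\[
h(G,G^a+F)=\sum_{k\geq 0}h_k(G,F),
\]
where $h_k$ is a form of degree $k$ in $F$, and we put $h_k=0$ for $k<0$. Up to constants, the coefficients of $h_k$ are the partial derivatives of $h$ of order $k$ in the variables $f_0,\dots,f_d$, evaluated at $(G,G^a)$. They are therefore regular functions of $G$, homogeneous of degree $p+a(q-k)$. For $(p,q,k)=(ar-i,-i,r-i)$ this degree is $-i$, so we obtain maps of sheaves on $Y$
\[
T\colon\mc{K}_r^{-i}\lra\mc{S}_r^{-i},\qquad T(e\oo h)=e\oo h_{r-i}.
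\]
These maps are not $\mc{O}_Y$-linear, but they are linear over functions of $G$ alone.

Each $\omega_\mu$ is linear in $F$ and vanishes at $F=G^a$, so $\omega_\mu(G,G^a+F)=\omega_\mu(G,F)$. It follows that $(\omega_\mu h)_{k+1}=\omega_\mu h_k$ for all $k$. By \eqref{eq:delta}, this says that $T\colon\mc{K}_r^\bullet\to\mc{S}_r^\bullet$ is a map of complexes.

\begin{theorem}\label{thm:comparison}
Setting $F=G^a$ identifies each of $\mc{H}^0(\mc{K}_r^\bullet)$ and $\mc{H}^0(\mc{S}_r^\bullet)$ with $\mc{O}_{\PP^b}(ar)$. For every $i\geq 1$, the map $T$ induces an isomorphism $\mc{H}^{-i}(\mc{K}_r^\bullet)\cong\mc{H}^{-i}(\mc{S}_r^\bullet)$.
\end{theorem}

\begin{proof}
At a point outside $Z$, some $\omega_\mu$ is non-zero by \eqref{eq:criterion}, so $\mc{K}_r^\bullet$ is exact there. We may thus work near a point of $Z\cong\PP^b$. Take a small affine neighborhood $\Spec A\subset\PP^b$ of this point, and trivialize $\mc{O}_{\PP^b}(1)$ on it by setting a non-vanishing coordinate $g_j$ equal to $1$. The complex of free $A$-modules
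\[
A\oo V\overset{\delta}{\lra}A\oo S_1\xrightarrow{\ F=G^a\ }A\lra 0
\]
is exact on every fiber: by \eqref{eq:criterion}, the $\omega_\mu(G,-)$ span the linear forms that vanish at $G^a\neq 0$. Hence it is split exact, and $\ker\delta$ has rank $n-d=b-1$. After shrinking $\Spec A$, we can choose bases $t,u_1,\dots,u_d$ of $A\oo S_1$ and $v_1,\dots,v_d,w_1,\dots,w_{b-1}$ of $A\oo V$ such that
\begin{equation}\label{eq:bases}
t(G^a)=1,\qquad u_k(G^a)=0,\qquad \delta v_k=u_k,\qquad \delta w_l=0 .
\end{equation}

Give all of these basis elements degree $1$. The sections of $\mc{S}_r^\bullet$ over $\Spec A$ form the degree $r$ part of
\[
A[t,u]\oo\bw(v,w).
\]
The affine open set $\{t\neq 0\}\subset\Spec A\times\PP^d$ contains the part of $Z$ over $\Spec A$, and the sections of $\mc{K}_r^\bullet$ over it form the degree $0$ part of
\[
A[t^{\pm1},u]\oo\bw(v,w).
\]
Since $u_1,\dots,u_d$ is a regular sequence, the cohomology of these two Koszul complexes is $A[t]\oo\bw(w)$ and $A[t^{\pm1}]\oo\bw(w)$, respectively. Write $w_I$ for the exterior product of the $w_l$ with $l\in I$. Then $\mc{H}^{-i}(\mc{S}_r^\bullet)$ and $\mc{H}^{-i}(\mc{K}_r^\bullet)$ are given by free $A$-modules with respective bases
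\[
t^{r-i}w_I\quad\text{and}\quad t^{-i}w_I,\qquad I\subseteq\{1,\dots,b-1\},\quad |I|=i.
\]
All such $I$ occur in both bases, because $r\geq b$. For $i=0$ the generators are $t^r$ and $1$, and both take the value $1$ at $F=G^a$. This proves the first assertion.

For $i\geq b$ both cohomology sheaves vanish, so let $1\leq i\leq b-1$. As $t(G^a+F)=1+t(F)$, the binomial series for $(1+t)^{-i}$ gives
\[
T(t^{-i}w_I)=\binom{-i}{r-i}\,t^{r-i}w_I=(-1)^{r-i}\binom{r-1}{i-1}\,t^{r-i}w_I .
\]
The scalar is non-zero and $T$ is $A$-linear, which proves the second assertion.
\end{proof}

\subsection{Vanishing of hypercohomology}\label{subsec:vanishing}

Like any map of complexes, $T$ sends $\ol{\mc{K}}{}_r^\bullet$ to $\ol{\mc{S}}{}_r^\bullet$. By Theorem~\ref{thm:comparison}, this restriction is a quasi-isomorphism.

\begin{lemma}\label{lem:vanishing}
We have $\HH^j(\ol{\mc{S}}{}_r^\bullet)\cong\HH^j(\ol{\mc{K}}{}_r^\bullet)=0$ for all $j\geq 0$.
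\end{lemma}

\begin{proof}
By \eqref{eq:ss}, it suffices to check that $H^q(\ol{\mc{K}}{}_r^{-i})=0$ for $q\geq i$. We use the K\"unneth formula in three cases.
\begin{itemize}
\item If $i=0$, then $\ol{\mc{K}}{}_r^0$ is the kernel of the restriction $\mc{O}_Y(ar,0)\to\mc{O}_{\PP^b}(ar)$ to $Z$, by Theorem~\ref{thm:comparison}. This restriction is an isomorphism on all cohomology groups, so its kernel has no cohomology.
\item If $1\leq i\leq d$, then $\mc{O}_{\PP^d}(-i)$ has no cohomology, and neither does $\mc{O}_Y(ar-i,-i)$.
\item If $d<i\leq n$, then $ar-i\geq d-n=1-b$, so $\mc{O}_{\PP^b}(ar-i)$ has no higher cohomology. Thus $\mc{O}_Y(ar-i,-i)$ can have cohomology only in degree $q=d<i$.\qedhere
\end{itemize}
\end{proof}

\section{Equations and syzygies of $X$}\label{sec:equations}

\subsection{The minors generate the ideal}\label{subsec:generators}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
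Let $r\geq b$, and apply \eqref{eq:bar} to $\mc{S}_r^\bullet$. By Theorem~\ref{thm:comparison} and Lemma~\ref{lem:vanishing}, setting $F=G^a$ gives an isomorphism
\[
\HH^0(\mc{S}_r^\bullet)\cong H^0(\PP^b,\mc{O}_{\PP^b}(ar))=R_{ar}.
\]
Its composition with $S_r\to\HH^0(\mc{S}_r^\bullet)$ is $\alpha_r$. Proposition~\ref{prop:minors} now shows that $\alpha_r$ is surjective with kernel $J_r$. Finally, $J_b=0$ because the minors have degree $b+1$.
\end{proof}

We have shown that $I(X)_r=J_r$ for $r\geq b$. If $P\in I(X)_k$ with $k<b$, then $f_0^{b-k}P$ lies in $I(X)_b=0$, so $P=0$. Therefore
\begin{equation}\label{eq:I=J}
I(X)=J .
\end{equation}

\subsection{The resolution is linear, of length $d-1$}\label{subsec:resolution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about generators is \eqref{eq:I=J}. Let $B=S/I(X)$, and let $R^{(a)}=\bigoplus_kR_{ak}$, with $R_{ak}$ placed in degree $k$. The maps $\alpha_k$ give an exact sequence of graded $S$-modules
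\[
0\lra B\lra R^{(a)}\lra C\lra 0,
\]
where $C_k=0$ for $k\geq b$ by Theorem~\ref{thm:FH}. On the other hand $C_1\neq 0$, since Vandermonde's identity gives
\[
\dim R_a=\binom{a+b}{b}\geq 1+ab+\binom{a}{2}\binom{b}{2}>1+ab=\dim S_1 .
\]

The coefficients of $G^a$ vanish simultaneously only for $G=0$, so $H^i_{\mf{m}}(R)$ is the local cohomology of the polynomial ring $R$ at its homogeneous maximal ideal. It is zero for $i\neq b+1$, and it lives in negative degrees for $i=b+1$. The same then holds for the direct summand $R^{(a)}$. As $C$ has finite length, the long exact sequence shows that $B$ has just two non-zero local cohomology modules:
\[
H^1_{\mf{m}}(B)=C,\ \text{ in degrees}\leq b-1,\qquad H^{b+1}_{\mf{m}}(B)=H^{b+1}_{\mf{m}}(R^{(a)}),\ \text{ in degrees}\leq -1 .
\]
By \eqref{eq:reg-pdim}, we get $\reg B\leq b$ and $\pdim B=d$. Hence $\reg I(X)\leq b+1$ and $\pdim I(X)=d-1$. Since $I(X)$ is generated in degree $b+1$, its minimal free resolution is linear.
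\end{proof}

\end{document}
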